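\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Variance Calculations at the Hard Edge:\\ All $\beta$ and Sharp Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the Laguerre ensemble with $\beta=2$, Basor and Tracy found the variance of a smooth linear statistic when first the matrix size $N$ and then the scale $\al$ of the statistic tend to infinity. We determine, for every $\beta>0$ and every Laguerre parameter, how much smoothness their formula (multiplied by $2/\beta$) requires. For $\beta<4$ it is enough that the formula give a finite value, that is, that the test function lie in $H^{1/2}$. For $\beta>4$ the formula holds in $H^{1-2/\beta}$, and for $\beta=4$ in a logarithmic refinement of $H^{1/2}$. Neither of these last two conditions can be weakened. In each case we also obtain the central limit theorem.
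\end{abstract}

\section{Introduction and Statement of Main Results}

Random matrix models of quantum transport express the conductance as a sum over eigenvalues. Its fluctuations are therefore governed by a variance
\[
\var_N f:=\Var\sum_{i=1}^N f\Bigl(\frac{y_i}{\al}\Bigr),\qquad y_i=\sqrt{4N\mu_i}.
\]
Here $\mu_1,\dots,\mu_N>0$ form the Laguerre ensemble, whose density is proportional to
\[
\prod_{i<j}|\mu_i-\mu_j|^\beta\prod_i\mu_i^{\beta(\nu+1)/2-1}e^{-\beta\mu_i/2},
\qquad \beta>0,\quad \nu>-1 .
\]
We put $\var f:=\lim_{N\to\infty}\var_Nf$ and study the metallic regime $\al\to\infty$.

Functions on $(0,\infty)$ are extended evenly, and $\tilde f(k)=\int_\R f(x)e^{-ikx}dx$. For $\beta=2$ and smooth, decaying $f$, Basor and Tracy \cite{BT} showed that $\var f$ tends to
\begin{equation}\label{sigma}
\sigma^2(f)=\frac1{\pi^2}\int_\R|\hat f(2iy)|^2\,y\tanh(\pi y)\,dy
=\frac1{8\pi^2}\int_\R|k|\,|\tilde f(k)|^2dk ,
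\end{equation}
where $\hat f$ is the Mellin transform. The second form (see \cite{Ba}) follows from Parseval's formula for the Mellin transform, and we take it as the definition of $\sigma^2(f)$ for nonsmooth $f$. For other $\beta$, Beenakker's heuristic argument \cite{Be} predicts the limit $(2/\beta)\sigma^2(f)$.

For $\beta=2$ the variance formula was later strengthened to a central limit theorem \cite{Ba,BE}. Gorbunov \cite{Go} obtained a rate of convergence for functions with three derivatives, and Liu \cite{Liu} treated $C^1$ functions with $\al$ a power of $N$. For general $\beta$, Holcomb \cite{Ho} proved a central limit theorem for the counting function at the hard edge.

One would like to know whether finiteness of the limiting variance is the only smoothness needed. This question goes back to Johansson \cite{Jo}, and the answers known to us concern the bulk of the spectrum. For $\beta\le2$, Gorbunov proved with Jack polynomials that $H^{1/2}$ suffices for the $\mathrm{Sine}_\beta$ process (see \cite{BG}), and Zhang \cite{Zh} obtained an almost optimal condition for the Gaussian ensembles. Lambert \cite{La} observed that $H^{1/2}$ does not suffice for the circular ensemble with $\beta=4$.

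In this paper we answer the question at the hard edge for all $\beta$. Define
\[
\omega_\beta(k)=
\begin{cases}
|k|,&0<\beta<4,\\
|k|\log(e+|k|),&\beta=4,\\
|k|(1+|k|)^{1-4/\beta},&\beta>4 .
\end{cases}
\]

\begin{theorem}\label{T1}
Let $\beta>0$ and $\nu>-1$. Let $f\in L^2$ be real with $\int\omega_\beta|\tilde f|^2dk<\infty$. Assume that $f(x)=O(x^{-1-\epsilon})$ as $x\to\infty$, for some $\epsilon>0$, if $\beta<4$, and that $f$ has bounded support if $\beta\ge4$. Then $\var f$ exists for every $\al>0$, and
\begin{equation}\label{main}
\lim_{\al\to\infty}\var f=\frac2\beta\,\sigma^2(f).
\end{equation}
In the same iterated limit, the centered statistic converges in law to a Gaussian with this variance. If $\beta<4$, then moreover
\begin{equation}\label{unif}
\var f\le C(\beta,\nu)\,\sigma^2(f)\qquad\text{for all }\al>0 .
\end{equation}
\end{theorem}

For $\beta<4$ the smoothness hypothesis says only that the right side of (\ref{main}) is finite. In this range (\ref{unif}) also lets one define the centered statistic by continuity, and so drop the decay hypothesis. For $\beta\ge4$ the stronger smoothness hypothesis cannot be relaxed.

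\begin{theorem}\label{T2}
Let $\beta\ge4$ and $\nu>-1$. Let $\omega$ be an even weight with $|k|\le\omega(k)\le\omega_\beta(k)$ and $\omega(k)/\omega_\beta(k)\to0$ as $k\to\infty$. Then there is a real $f$, supported in $[1,2]$, such that
\[
\int(1+\omega)|\tilde f|^2dk<\infty
\qquad\text{and}\qquad
\limsup_{\al\to\infty}\var f=\infty .
\]
If $\beta>4$ and $\frac12<a<1-\frac2\beta$, the same divergence occurs for some $f$ supported in $[1,2]$ that is H\"older continuous with exponent $a$.
\end{theorem}

The change at $\beta=4$ has a simple explanation. For $\beta>2$ the truncated pair correlation in the bulk oscillates with amplitude of order $r^{-4/\beta}$ at distance $r$, as predicted by Haldane and Forrester and proved by Assiotis \cite{As}. This amplitude is integrable exactly when $\beta<4$. The hard edge is not translation invariant, and our proofs do not use this result.

Smooth $f$ are handled by the loop equation method of Johansson \cite{Jo} and Bourgade, Mody and Pain \cite{BMP}. We claim no novelty for that step (Lemma \ref{local} and Proposition \ref{smooth}); a local law at the hard edge is also the subject of \cite{ABP}, which we have not seen. What is new are the matching upper and lower bounds for nonsmooth $f$. For high frequencies we use a complex translation of the kind introduced by McBryan and Spencer \cite{MS}. For bounded frequencies we use the stochastic Bessel operator \cite{RR}, written as a first order system as in \cite{VV,LV}, to split the statistic in two. One part is nearly a conditional expectation of the Gaussian limit, an idea we take from the work of Chhaibi and Najnudel \cite{CN} on the circle. The other part oscillates. We bound it with Hilbert's inequality, in the spirit of the mean value theorem of Montgomery and Vaughan \cite{MV}.

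Throughout, we write
\[
\theta=2/\beta,\qquad b=2\nu+1,\qquad\gamma=\beta(\nu+1)-1,\qquad f_\al(x)=f(x/\al).
\]
The $L^q$ norm of a random variable is $\|Z\|_q$, and $\sd Z=\|Z-\E Z\|_2$. Norms of functions are written $\|\cdot\|_{L^q}$. The constants $c,C$ may depend on $\beta$, $\nu$ and any exponents held fixed.

\section{The limit $N\to\infty$}

\subsection{Use of the Loop Equation}

The density $P_N$ of $(y_1,\dots,y_N)$ is proportional to
$\prod_{i<j}|y_i^2-y_j^2|^\beta\prod_iy_i^\gamma e^{-\beta y_i^2/8N}$.
Let $\cY=\{\pm y_i\}$, let $n(J)$ be the number of points of $\cY$ in $J$, and put
\[
X_N(g)=\sum_ig(y_i),\qquad s_N(z)=\sum_{x\in\cY}\frac1{x-z}=\sum_i\frac{2z}{y_i^2-z^2}.
\]
Let $\xi$ and $F$ be bounded with bounded derivatives, and let $\xi(0)=0$. Integration by parts gives
\begin{multline}\label{ibp}
\E\Bigl[F\Bigl\{\sum_i\Bigl(\xi'(y_i)+\frac{\gamma\xi(y_i)}{y_i}-\frac{\beta y_i\xi(y_i)}{4N}\Bigr)
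+\beta\sum_{i\ne j}\frac{y_i\xi(y_i)-y_j\xi(y_j)}{y_i^2-y_j^2}\Bigr\}\Bigr]\\
=-\E\sum_i\xi(y_i)\partial_iF .
\end{multline}
There are no boundary terms, because $\beta>0$ and $\gamma>-1$.

Choose $\xi_z(y)=y/(y^2-z^2)$ with $\im z>0$. With $R_i=(y_i^2-z^2)^{-1}$ and $R=\sum R_i$, the expression in braces equals
\[
-\beta z^2R^2+(\beta-2)z^2\sum_iR_i^2+(\gamma-1)R-\frac\beta4-\frac{\beta z^2R}{4N}.
\]
Since $s_N=2zR$ and $s_N'=2R+4z^2\sum R_i^2$, we obtain
\begin{equation}\label{loop}
\E\Bigl[F\Bigl(\Phi-(1-\theta)s_N'-(b-\theta)\frac{s_N}z\Bigr)\Bigr]
=2\theta\,\E\sum_i\xi_z(y_i)\partial_iF,
\qquad\Phi:=s_N^2+\frac{zs_N}{2N}+1 .
\end{equation}
We also note that
\begin{equation}\label{der}
\sum_i\xi_z(y_i)\,\partial_is_N(z')=-\sum_{x\in\cY}\frac{\xi_z(x)}{(x-z')^2}.
\end{equation}
We have $\Phi=(s_N-s_+)(s_N-s_-)$, where $s_\pm=-\frac z{4N}\pm i\bigl(1-\frac{z^2}{16N^2}\bigr)^{1/2}$.

\begin{lemma}\label{local}
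For $|z|\le2N$, $\eta=\im z>0$ and $q\ge1$ we have $\|s_N(z)-s_+\|_q\le C\sqrt q/\eta$, with $C$ independent of $q$.
\end{lemma}

\begin{proof}
Put $\delta=|s_N-s_+|$. Since $|s_\pm|\le2$, $\im s_-\le-\frac12$ and $\im s_N>0$, the quantity $|s_N-s_-|$ is comparable to $1+\delta$. Hence $|\Phi|\ge c\,\delta(1+\delta)$.

We have $\sum_x|x-z|^{-2}=\im s_N/\eta$ and $|\xi_z|\le1/\eta$. So $|s_N'|$ and $|s_N/z|$ are at most $C(1+\delta)/\eta$, and (\ref{der}) is at most $C(1+\delta)/\eta^2$ in modulus for $z'=z$ or $\bar z$. Take $F=\Phi^{q-1}\bar\Phi^q$ in (\ref{loop}), with $q$ an integer. With $a_1=\|\Phi\|_{2q}$ and $a_2=\|1+\delta\|_{2q}$, H\"older's inequality gives
\[
a_1^{2q}\le C\eta^{-1}a_2a_1^{2q-1}+Cq\,\eta^{-2}a_2^2a_1^{2q-2}.
\]
Thus $a_1\le C\sqrt q\,a_2/\eta$. On the other hand,
$a_1\ge c\max(\|\delta\|_{2q},\|\delta\|_{2q}^2)\ge\frac c2\|\delta\|_{2q}\,a_2$.
\end{proof}

We have $n([x-r,x+r])\le2r\im s_N(x+ir)$, and also $n\le2N$. Apply the first bound with the lemma when $r\le N$, and the second otherwise. This gives
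\begin{equation}\label{count}
\E\exp\Bigl(c\,\bigl(n([x-r,x+r])-4r\bigr)_+^2\Bigr)\le2
\qquad(0\le x\le N,\ r\ge1).
\end{equation}

\subsection{Use of a Complex Translation}

\begin{lemma}\label{analytic}
Let $j\ge0$, and let $F$ be a bounded function of the configuration in $[0,j]$. Let $\varrho_F$ be the density on $(j,\infty)$ of the measure $\E[F\sum_i\delta_{y_i}]$. Then $\varrho_F$ extends holomorphically to $\re z>j+9$, and
\begin{equation}\label{anbound}
|\varrho_F(j+d+i\eta)|\le Cd\,\|F\|_2
\end{equation}
whenever $d\ge10$, $|\eta|\le c_*\log d$ and $N\ge(j+2d)^2$. Here $c_*>0$ and $C$ depend only on $\beta,\nu$.
\end{lemma}

\begin{proof}
Put $x_0=j+d$ and
\[
r(x)=\max(|x-x_0|,2),\qquad\ell(x)=\log_+\frac d{2r(x)},\qquad\ell_0=\log\frac d4,\qquad
\xi(x)=\frac{\ell(x)-\ell(-x)}{\ell_0}.
\]
Then $\xi$ is odd, vanishes on $[0,j]$, equals $1$ on $J=[x_0-2,x_0+2]$, and has Lipschitz constant $1/(2\ell_0)$. Write $[\xi](x,x')=(\xi(x)-\xi(x'))/(x-x')$, with the value $\xi'(x)$ on the diagonal.

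For real $t$ with $|t|<2\ell_0$, the map $y\mapsto y+t\xi(y)$ is an increasing bijection of $(0,\infty)$ that leaves $F$ unchanged. Changing variables by this map, we find for $x\in J$ that
\begin{equation}\label{transl}
\varrho_F(x+t)=N\int(FP_NG_t)(x,y_2,\dots,y_N)\,dy_2\cdots dy_N ,
\end{equation}
where
\begin{align*}
G_t={}&\prod_{i<l}\bigl(1+t[\xi](y_i,y_l)\bigr)^\beta\bigl(1+t[\xi](y_i,-y_l)\bigr)^\beta\\
&\times\prod_i\bigl(1+t[\xi](y_i,-y_i)\bigr)^\gamma\bigl(1+t\xi'(y_i)\bigr)
e^{-\beta(2ty_i\xi(y_i)+t^2\xi(y_i)^2)/8N}.
\end{align*}
The right side of (\ref{transl}) is holomorphic in the strip $|\re t|<2\ell_0$, and $2\ell_0>1$. These extensions agree where they overlap, which proves the first assertion.

For $t=i\eta$ the terms linear in $\eta$ do not contribute to $|G_t|$, since $1\le|1+iu|\le e^{u^2/2}$ for real $u$. Also $\xi(y)^2/N\le[\xi](y,-y)^2$, because $y^2\le N$ on the support of $\xi$. Therefore
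\[
|G_{i\eta}|\le\exp\bigl(C\eta^2\ell_0^{-2}Q\bigr),\qquad Q=\sum_{x,x'\in\cY}[\ell](x,x')^2 .
\]
Suppose $r=r(x)\le r'=r(x')$. Considering separately $r'\le2r$ and $r'>2r$, we find
$|[\ell](x,x')|\le C(1+\log(r'/r))/r'$. Moreover $[\ell](x,x')=0$ if $r\ge d/2$. Put
$n_l=n([x_0-2^l,x_0+2^l])$ and $e_l=(n_l-4\cdot2^l)_+$. Then
\[
Q\le C\sum_{1\le l\le\log_2d}\ \sum_{l'\ge l}(1+l'-l)^2\,2^{l-l'}\,\frac{n_l}{2^l}\,\frac{n_{l'}}{2^{l'}}
\le C\log d+C\sum_{l\ge1}4^{-l}e_l^2 .
\]
By Jensen's inequality and (\ref{count}), there is $c_1>0$ such that $\|G_{i\eta}\|_4\le2d$ for $|\eta|\le c_1\ell_0$. For these $\eta$, (\ref{transl}) gives
\[
\int_J|\varrho_F(x+i\eta)|\,dx\le\E\bigl[|F|\,n(J)\,|G_{i\eta}|\bigr]\le Cd\,\|F\|_2 .
\]
The mean value property on small discs now gives (\ref{anbound}) for $|\eta|\le c_1\ell_0/2$.
\end{proof}

\begin{lemma}\label{block}
There is $q_0<\infty$ such that
$\|X_N(g)\|_2\le C\|g\|_{L^{q_0}}$ whenever $j\ge1$, $g$ is supported in $[j-1,j]$ and $N\ge(j+10)^2$.
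\end{lemma}

\begin{proof}
Let $\rho_N$ be the one-point density and let $\gamma_0=\min(\gamma,0)>-1$. We first show that
\begin{equation}\label{rho}
\rho_N(x)\le C(1+x^{\gamma_0})\qquad\text{if }N\ge(x+10)^2 .
\end{equation}
For $x\ge10$ this is Lemma \ref{analytic} with $F=1$ and $d=10$.

For $x<10$, use (\ref{ibp}) with $F=1$ and $\xi(y)=y^{-1}\int_0^y\psi$, where $\psi\ge0$ is continuous with compact support in $(0,\infty)$. The double sum is nonnegative and may be dropped. As $\psi$ is arbitrary, the function $\Psi(x)=\int_x^\infty\rho_N(y)y^{-2}dy$ satisfies
\[
-x\Psi'(x)=\rho_N(x)/x\le\beta/4+(1-\gamma_0)\Psi(x).
\]
By (\ref{count}), $\Psi(10)\le C$. Gronwall's inequality gives $\Psi(x)\le Cx^{\gamma_0-1}$, and (\ref{rho}) follows.

Finally, H\"older's inequality gives
$\E|X_N(g)|^2\le\bigl(\E\,n([j-1,j])^3\bigr)^{1/2}\bigl(\int|g|^4\rho_N\bigr)^{1/2}$.
Since $x^{\gamma_0}$ is locally in some $L^q$ with $q>1$, the lemma follows.
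\end{proof}

\subsection{The Stochastic Bessel Operator}

Let $W_0$ be a standard Brownian motion. Consider the integral operator with kernel
\[
\int_0^{\min(x,x')}e^{\nu r+2W_0(r)/\sqrt\beta}dr
\qquad\text{on}\qquad
L^2\bigl((0,\infty),\,e^{-(\nu+1)x-2W_0(x)/\sqrt\beta}dx\bigr).
\]
Ram\'\i rez and Rider \cite[Theorem 1]{RR} proved that, for each $k$, the $k$ smallest of the numbers $N\mu_i$ converge jointly in law to the reciprocals of its $k$ largest eigenvalues.

We substitute $t=e^{-x/2}$. Let $W$ be a two-sided Brownian motion and put
\[
L_t=b\log t+2\sqrt\theta\,W(\log t),\qquad t>0 .
\]
Then the limiting points $y_1<y_2<\cdots$ are such that the $y_k^{-2}$ are the eigenvalues of the operator $\mathcal K$ with kernel
$\int_{\max(t,t')}^1e^{-L_r}dr$ on $L^2((0,1),e^{L_t}dt)$. This operator is positive. Its trace is almost surely finite, because $e^{L_t}=t^{b+o(1)}$ as $t\to0$ and $b>-1$. From now on $y_k$, $\cY$, $X(g)$ and $s(z)$ refer to the limiting points.

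\begin{lemma}\label{limit}
Let $g\in L^{q_0}_{\rm loc}[0,\infty)$ satisfy $g(x)=O(x^{-1-\epsilon})$ at infinity. Then $X_N(g)\to X(g)$ in law, together with the first two moments. For finitely many such $g$ that are continuous on $[0,\infty)$, all joint moments converge.
\end{lemma}

\begin{proof}
For continuous $g$ of bounded support, use the theorem just quoted, with (\ref{count}) for uniform integrability. By (\ref{count}), the points beyond $r$ contribute $O(r^{-\epsilon})$ in every $L^q$, uniformly in $N$. The bounds (\ref{count}) and (\ref{rho}), and hence Lemma \ref{block}, pass to the limiting process. We may therefore approximate $g$ on $[0,r]$ by continuous functions in $L^{q_0}$.
\end{proof}

Since $H^{1/2}\subset L^{q_0}$, this shows that $\var f$ exists and equals $\Var X(f_\al)$ for the functions in Theorems \ref{T1} and \ref{T2}. Lemma \ref{local} gives
\begin{equation}\label{locallim}
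\|s(z)-i\|_q\le C_q/\im z .
\end{equation}

\section{The limit $\al\to\infty$}

\subsection{Smooth Functions}

Let $\cD$ be the class of real even Schwartz functions whose Fourier transform has compact support. For $g\in\cD$ and $\eta>0$, the residue theorem and the symmetry $z\mapsto-z$ give
\begin{equation}\label{contour}
X(g_\al)=\frac1{2\pi i}\int_{\im z=\eta}g(z)\,\al s(\al z)\,dz .
\end{equation}

\begin{proposition}\label{smooth}
Let $g$ be a real even Schwartz function. As $\al\to\infty$, $\Var X(g_\al)\to\theta\sigma^2(g)$, and $X(g_\al)-\E X(g_\al)$ converges in law to a Gaussian with this variance.
\end{proposition}

\begin{proof}
Put $S(z)=\al(s(\al z)-i)-(b-\theta)/(2z)$, and fix $z_0,\dots,z_p$ in the upper half-plane. Apply (\ref{loop}) at $\al z_0$, taking for $F$ the finite $N$ version of $\prod_{j\ge1}S(z_j)$. Multiply by $\al$ and let $N\to\infty$.

By (\ref{locallim}) and Cauchy's estimates, the factor multiplying $F$ on the left becomes $2iS(z_0)+O(1/\al)$ in every $L^q$. On the right we use (\ref{der}) and
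\[
\sum_{x\in\cY}\frac{\xi_z(x)}{(x-z')^2}
=\frac12\frac\partial{\partial z'}\Bigl[\frac{s(z)-s(z')}{z-z'}+\frac{s(z)+s(z')}{z+z'}\Bigr].
\]
At $(z,z')=(\al z_0,\al z_j)$ this is $-i\al^{-2}(z_0+z_j)^{-2}+O(\al^{-3})$ in every $L^q$. Hence
\[
\E\prod_{j=0}^pS(z_j)=\sum_{j=1}^p\frac\theta{(z_0+z_j)^2}\,\E\prod_{l\ne0,j}S(z_l)+O(1/\al),
\]
which is Wick's recursion.

Let $g\in\cD$. By (\ref{contour}) and dominated convergence, the centered moments of $X(g_\al)$ tend to those of a Gaussian with variance
\[
\frac\theta{(2\pi i)^2}\iint\frac{g(z)g(z')}{(z+z')^2}\,dz\,dz'
=\frac\theta{4\pi^2}\int_0^\infty k\,\tilde g(k)^2dk=\theta\sigma^2(g).
\]
Here we used $(z+z')^{-2}=-\int_0^\infty ke^{ik(z+z')}dk$.

For a general Schwartz function take a smooth dyadic decomposition $g=\sum_{p\ge0}g^{p}$, with $g^p\in\cD$ having frequencies $|k|\le2^{p+1}$. Then $\int|g^p(\la+i2^{-p})|\,d\la=O(4^{-p})$. So (\ref{locallim}) and (\ref{contour}) with $\eta=2^{-p}$ give $\sd X(g^p_\al)=O(2^{-p})$, uniformly in $\al$. This reduces the claim to the case $g\in\cD$.
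\end{proof}

\subsection{High Frequencies}

Fix $K=3+8/c_*$, with $c_*$ as in Lemma \ref{analytic}.

\begin{proposition}\label{high}
If $g$ is a real even Schwartz function and $\tilde g=0$ on $(-K,K)$, then $\E X(g)^2\le C\sigma^2(g)$.
\end{proposition}

\begin{proof}
For $j\ge1$ let $F_j=X(g1_{[j-1,j)})$ and $a_j=\|g\|_{L^{q_0}(j-1,j)}$. Then $\|F_j\|_2\le Ca_j$ by Lemma \ref{block}. The Sobolev inequality on unit intervals gives
\[
\sum_ja_j^2\le C\|g\|_{L^2}^2+C\iint\frac{|g(x)-g(x')|^2}{|x-x'|^2}\,dx\,dx'\le C\sigma^2(g).
\]
This bounds the terms of $\E X(g)^2=\sum\E F_jF_{j'}$ with $|j-j'|\le11$. The remaining terms add up to
\begin{equation}\label{far}
2\sum_j\int_{j+11}^\infty g(x)\varrho_{F_j}(x)\,dx .
\end{equation}
By Lemma \ref{limit} and Montel's theorem, the density $\varrho_{F_j}$ for the limiting process is holomorphic, and satisfies (\ref{anbound}), at the points $j+d+i\eta$ with $d>10$ and $|\eta|<c_*\log d$.

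Write $g=2\re g_+$ on $\R$, where $g_+(z)=\frac1{2\pi}\int_K^\infty\tilde g(k)e^{ikz}dk$. For $\eta=\im z>0$, the Sobolev inequality on unit intervals and Plancherel's theorem give
\[
\sum_j|g_+(j+z)|^2\le C\int_K^\infty k^2e^{-2k\eta}|\tilde g(k)|^2dk\le C\eta^{-1}e^{-K\eta}\sigma^2(g).
\]
Let $\Gamma$ be the path that rises from $11$ to $11+\frac i2c_*\log11$ and then follows $d+\frac i2c_*\log d$ for $d\ge11$. Since $g_+$ decreases rapidly, we may move the integral of $g_+\varrho_{F_j}$ to $j+\Gamma$. By the Cauchy--Schwarz inequality in $j$, (\ref{far}) is at most
\[
C\Bigl(\sum_ja_j^2\Bigr)^{1/2}\sigma(g)\int_\Gamma|z|\,(\im z)^{-1/2}e^{-K\im z/2}\,|dz| .
\]
The integral converges because $Kc_*/4>2$.
\end{proof}

\subsection{Use of the Pr\"ufer Variable}

We have $dL=b\,dt/t+2\sqrt\theta\,dB/\sqrt t$ for a standard Brownian motion $B$, whose filtration we denote by $\cF_t$. Define $u=u_z(t)$ and $v=v_z(t)$, for all $t>0$, by iterating
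\[
u_z(t)=1-z\int_0^tv_z(r)\,dr,\qquad v_z(t)=z\int_0^te^{L_r-L_t}u_z(r)\,dr .
\]
These processes are adapted. The series for $u_z(1)$ is the Fredholm expansion of $\det(I-z^2\mathcal K)$. Indeed, for $t_1<\dots<t_p<t_{p+1}=1$ the corresponding minor of the kernel equals $\prod_i\int_{t_i}^{t_{i+1}}e^{-L_r}dr$. Thus
\[
u_z(1)=\prod_k(1-z^2/y_k^2),\qquad s(z)=-\partial_z\log u_z(1).
\]
Since $W$ has stationary increments, there is a scaling property: as functions of $z$, the pairs $(u_z(T),v_z(T))$ and $(u_{Tz}(1),v_{Tz}(1))$ have the same law.

For $\eta=\im z>0$ put
\[
\cE=u-iv,\qquad w=\frac{u+iv}{u-iv},\qquad\text{so that}\quad u=\tfrac12\cE(1+w).
\]
The derivative of $e^L\im(v\bar u)$ is $\eta e^L(|u|^2+|v|^2)$, and $|u-iv|^2-|u+iv|^2=4\im(v\bar u)$. It follows that $\cE\ne0$ and
\begin{equation}\label{gap}
1-|w(t)|^2\ge2\eta\int_0^t\frac{e^{L_r}|\cE(r)|^2}{e^{L_t}|\cE(t)|^2}\,dr>0 .
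\end{equation}
In Stratonovich form the equations are $du=-zv\,dt$ and $dv=zu\,dt-v\circ dL$. They give
$d\log\cE=-iz\,dt+\frac12(w-1)\circ dL$ and $dw=2izw\,dt+\frac12(1-w^2)\circ dL$. In It\^o form,
\begin{align}
d\log\cE&=-iz\,dt+\tfrac12(w-1)\,dL+\theta(1-w^2)\frac{dt}{2t},\label{dE}\\
d(w^m)&=\Bigl(2imz-\frac{\theta m^2}t\Bigr)w^mdt+\sum_{l=\pm1,\pm2}c_{m,l}\,w^{m+l}\frac{dt}t
+\sqrt\theta\,m\,(w^{m-1}-w^{m+1})\frac{dB}{\sqrt t},\label{dw}
\end{align}
where $c_{m,\pm1}=\mp bm/2$ and $c_{m,\pm2}=\theta m(m\pm1)/2$. No negative power of $w$ occurs.

\begin{lemma}\label{inside}
Uniformly on the line $\im z=1$, we have $\|(1-|w_z(t)|)^{-1}\|_q\le C_q$ for $t\ge\frac12$, and $\|\log(1+w_z(T))\|_2\to0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
By (\ref{dE}),
\[
d\log(e^L|\cE|^2)=2\,dt+\re w\,dL+\theta\re(1-w^2)\,dt/t .
\]
The coefficients are bounded for $t\ge\frac14$, so increments over times at most $\frac14$ have bounded exponential moments of each order. Restrict the integral in (\ref{gap}) to $[t-\frac14,t]$ and apply Jensen's inequality. This proves the first claim.

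By (\ref{dw}), $\frac d{dt}\E|w|^2\le-4\E|w|^2+C/t$, so $\E|w(T)|^2\to0$. The second claim follows from $|\log(1+w)|\le|w|/(1-|w|)$.
\end{proof}

Let $g\in\cD$. Put $z=\la+i$ and $h(\la)=g'(\la+i)$, and define
\[
A(T)=\frac1{2\pi i}\int_\R h(\la)\log\cE_z(T)\,d\la,\qquad
\Omega(T)=\frac1{2\pi i}\int_\R h(\la)\log(1+w_z(T))\,d\la .
\]
Terms independent of $z$ do not contribute, because $\int h=0$. Integrating (\ref{contour}) by parts and using scaling, we obtain
\begin{equation}\label{split}
A(1)+\Omega(1)=X(g),\qquad A(T)+\Omega(T)\overset{\rm law}=X(g_T).
\end{equation}

\begin{proposition}\label{Apart}
$\sd A(1)\le\sqrt\theta\,\sigma(g)+C\|h\|_{L^2}$.
\end{proposition}

\begin{proof}
By (\ref{split}), Proposition \ref{smooth} and Lemma \ref{inside}, $\sd A(T)\to\sqrt\theta\,\sigma(g)$ as $T\to\infty$. By (\ref{dE}), up to a deterministic constant,
\[
\E[A(T)\,|\,\cF_1]=A(1)+\frac1{2\pi i}\int h(\la)\,
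\E\Bigl[\int_1^T(bw-\theta w^2)\frac{dt}{2t}\,\Big|\,\cF_1\Bigr]d\la .
\]
It\^o's formula for $w^m/t$, with $m=1,2$, shows that $2imz\int_1^Tw^m\,dt/t$ is a martingale increment plus a quantity bounded uniformly in $T$ and $z$. The last term is therefore at most $C\int|h|\,|z|^{-1}d\la\le C\|h\|_{L^2}$ in modulus. Conditional expectation does not increase variance, so $\sd A(1)\le\sd A(T)+C\|h\|_{L^2}$. Now let $T\to\infty$.
\end{proof}

\subsection{Use of the Hilbert Transform}

To estimate $\Omega(1)$ we expand $\log(1+w)$ in powers of $w$. Fix $\vt\in(0,1)$, and consider integers $m\ge1$ with $\theta m^2\ge\vt$. In this subsection constants do not depend on $m$ unless we say so. For every fixed $p$,
\begin{equation}\label{weight}
t^{\theta m^2}\bigl\|\,|w_z(t)|^{(m-4)_+}\bigr\|_2\le Cm^{-p}t^\vt\qquad(0<t\le1,\ \im z=1).
\end{equation}
For $t\le\frac12$ this holds because $t^{\theta m^2}\le2^{1-\theta m^2}t^\vt$. For $t\ge\frac12$ it follows from Lemma \ref{inside} and $|w|^j\le C(j(1-|w|))^{-p}$. We use (\ref{weight}) to absorb all powers of $m$.

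Let $e_m(t)=t^{\theta m^2}e^{2imz(1-t)}$, so that $|e_m(t)|\le t^{\theta m^2}$ for $t\le1$. By (\ref{dw}),
\begin{equation}\label{duhamel}
w(1)^m=e_m(\tau)w(\tau)^m+D_m(\tau)+\sqrt\theta\,m\int_\tau^1e_m\,(w^{m-1}-w^{m+1})\frac{dB}{\sqrt t},
\end{equation}
where $D_m(\tau)=\sum_lc_{m,l}\int_\tau^1e_mw^{m+l}\,dt/t$. We may take $\tau=0$, and then the first term is absent.

The integrands in $D_m$ oscillate. For $U=e_mw^{m+l}/t$, (\ref{dw}) gives
\[
dU=2ilzU\,dt+U_1\,dt+U_2\,dB .
\]
By (\ref{weight}), the norms $\|U\|_2$, $t\|U_1\|_2$ and $\sqrt t\,\|U_2\|_2$ are at most $Cm^{-3}t^{\vt-1}$. Solving for $U\,dt$ and integrating gives the first of the bounds
\begin{equation}\label{drift}
\|D_m(\tau)\|_2\le\frac{C\tau^{\vt-1}}{m|z|},\qquad\|D_m(0)\|_2\le\frac C{m|z|^\vt}.
\end{equation}
For the second, take $\tau=1/|z|$ and apply (\ref{weight}) directly on $[0,\tau]$.

If the constants are allowed to depend on $m$, this argument needs only $|w|\le1$. So (\ref{drift}) then holds for $0<\im z\le1$ and $|z|\ge1$. Taking expectations in (\ref{duhamel}) and using scaling, we get
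\begin{equation}\label{mean}
|\E w_z(t)^m|\le C_m(t|z|)^{-\vt}\qquad(0<\im z\le1,\ \ 1/|z|\le t\le1).
\end{equation}

\begin{proposition}\label{osc}
Let $\Lambda\ge2$, and let $h$ be any bounded function supported in $[-\Lambda,\Lambda]$. Then
\[
\Bigl\|\int h(\la)\,w_{\la+i}(1)^m\,d\la\Bigr\|_2^2\le\frac C{m^2}\,V_\vt(\Lambda)\,\|h\|_{L^2}^2,
\qquad V_\vt(\Lambda):=\int_1^\Lambda\la^{-2\vt}d\la .
\]
\end{proposition}

\begin{proof}
Use (\ref{duhamel}) with $\tau=0$. The term $D_m(0)$ obeys the stated bound, by (\ref{drift}) and the Cauchy--Schwarz inequality. For either choice of sign put
\[
a_t(\la)=h(\la)e^{2imz(1-t)}w_z(t)^{m\pm1},\qquad Y(t)=\int a_t(\la)\,d\la .
\]
By the It\^o isometry it remains to show that
\begin{equation}\label{goal}
\int_0^1t^{2\theta m^2-1}\,\E|Y(t)|^2dt\le Cm^{-4}V_\vt(\Lambda)\|h\|_{L^2}^2 .
\end{equation}
Let $\Pi(t)=\E\int|h|^2|w_z(t)|^{2(m-4)_+}d\la$. By (\ref{weight}),
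$t^{2\theta m^2}\Pi(t)\le Cm^{-6}t^{2\vt}\|h\|_{L^2}^2$.
Since $\E|Y|^2\le2\Lambda\Pi$, the interval $[0,1/\Lambda]$ contributes at most $Cm^{-6}\Lambda^{1-2\vt}\|h\|_{L^2}^2$.

For the rest of the integral we use the form
\[
\mathsf H(a,a')={\rm p.v.}\iint\frac{a(\la)\overline{a'(\la')}}{\la-\la'}\,d\la\,d\la' .
\]
It satisfies Hilbert's inequality $|\mathsf H(a,a')|\le\pi\|a\|_{L^2}\|a'\|_{L^2}$, as well as
\[
\mathsf H(\la a,a)-\mathsf H(a,\la a)=\Bigl|\int a\,d\la\Bigr|^2 .
\]
By (\ref{dw}), the process $a_t$, which takes values in $L^2[-\Lambda,\Lambda]$, satisfies for $t\le1$
\[
da=\pm2i\la a\,dt+a^{(1)}\frac{dt}t+a^{(2)}\frac{dB}{\sqrt t},
\qquad|a^{(1)}|+m|a^{(2)}|\le Cm^2|h|\,|w|^{(m-4)_+}.
\]
Put $G(t)=\E\,\mathsf H(a_t,a_t)$. It\^o's formula and the two properties of $\mathsf H$ give
\[
|G(t)|\le\pi\Pi(t),\qquad\bigl|G'(t)\mp2i\,\E|Y(t)|^2\bigr|\le Cm^2\,\Pi(t)/t .
\]
Multiply by $t^{2\theta m^2-1}$ and integrate by parts over $[1/\Lambda,1]$. This interval then contributes to (\ref{goal}) at most
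\[
Cm^{-4}\|h\|_{L^2}^2\Bigl(1+\Lambda^{1-2\vt}+\int_{1/\Lambda}^1t^{2\vt-2}dt\Bigr).
\]
The last integral equals $V_\vt(\Lambda)$, and $1+\Lambda^{1-2\vt}\le CV_\vt(\Lambda)$. This proves (\ref{goal}).
\end{proof}

\subsection{Variance Calculation}\label{calc}

We now prove Theorem \ref{T1}. Take $\vt=\min(\theta,\frac34)$. Apply Proposition \ref{osc} to each term of $\log(1+w)=\sum_m(-1)^{m-1}w^m/m$ on $|\la|\le\Lambda$, and use Lemma \ref{inside} for $|\la|>\Lambda$. Together with (\ref{split}) and Proposition \ref{Apart}, this gives for $g\in\cD$ and $h=g'(\cdot+i)$
\begin{equation}\label{low}
\sd X(g)\le\sqrt\theta\,\sigma(g)+CV_\vt(\Lambda)^{1/2}\|h\|_{L^2}+C\int_{|\la|>\Lambda}|h|\,d\la .
\end{equation}

First let $f$ be real, even, smooth and of bounded support. Fix a smooth even cutoff $0\le\chi\le1$, equal to $1$ on $[-K,K]$ and supported in $[-2K,2K]$. Write $f_\al=g^\flat+g^\sharp$, where the Fourier transform of $g^\flat$ is $\chi$ times that of $f_\al$. Both $\sigma(g^\flat)$ and $\sigma(g^\sharp)$ are at most $\sigma(f_\al)=\sigma(f)$. We apply Proposition \ref{high} to $g^\sharp$ and (\ref{low}) to $g^\flat$. Here $h$ is the convolution of $f_\al$ with a fixed Schwartz function, and
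\begin{equation}\label{hnorm}
\|h\|_{L^2}^2\le\frac C\al\int_{|k|\le2K\al}k^2|\tilde f(k)|^2dk\le C\sigma^2(f).
\end{equation}

If $\beta<4$, then $\vt>\frac12$ and $V_\vt$ is bounded. Letting $\Lambda\to\infty$ gives (\ref{unif}).

If $\beta\ge4$, then $\vt=\theta$. Suppose that $f$ is supported in $[-r,r]$, where $r\ge1$, and that $\al\ge1$. Take $\Lambda=2r\al$. The last term in (\ref{low}) is at most $C\|f\|_{L^1}$. For $|k|\le2K\al$ we have
\[
V_\theta(2r\al)\,k^2/\al\le C_r\,\omega_\beta(k),
\]
because $V_\theta(2r\al)$ is $O(\al^{1-4/\beta})$ for $\beta>4$ and equals $\log(2r\al)$ for $\beta=4$. The first inequality in (\ref{hnorm}) now gives
\begin{equation}\label{unif2}
\var f\le C_r\int(1+\omega_\beta)|\tilde f|^2dk\qquad(\al\ge1).
\end{equation}

Finally, let $f$ be as in Theorem \ref{T1}. By smooth truncation (if $\beta<4$) and mollification, choose smooth even functions $f^p$ of bounded support with
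$\int(1+\omega_\beta)|\tilde f-\tilde f^p|^2dk\to0$. If $\beta\ge4$, their supports lie in a fixed interval. By Lemma \ref{block} and the tail bound in the proof of Lemma \ref{limit}, we can also arrange that $X(f^p_\al)\to X(f_\al)$ in $L^2$ for each $\al$. Hence (\ref{unif}), or (\ref{unif2}), holds for $f$ and for $f-f^p$. In particular,
\[
\sup_{\al\ge1}\ \sd X(f_\al-f^p_\al)\to0\qquad(p\to\infty).
\]
Proposition \ref{smooth}, applied to $f^p$, now yields (\ref{main}) and the Gaussian limit. \qed

\section{Failure of the limit for $\beta\ge4$}

\subsection{Reduction to One Harmonic}

Fix a smooth even $\phi\ge0$, not identically zero, supported in $1<|x|<2$. We will choose $k_0=k_0(\al)\in[1,2]$ so that $f^{(\al)}(x)=\phi(x)\cos(\al k_0x)$ satisfies
\begin{equation}\label{lower}
\Var X\bigl(f^{(\al)}_\al\bigr)\ge c\,\omega_\beta(\al)\qquad\text{for large }\al .
\end{equation}

This implies Theorem \ref{T2}. Indeed, $\int(1+\omega)|\tilde f^{(\al)}|^2dk=o(\omega_\beta(\al))$. Consider the Hilbert space of real even functions supported in $1\le|x|\le2$, with squared norm $\int(1+\omega)|\tilde f|^2dk$. The maps $f\mapsto X(f_\al)-\E X(f_\al)$, for $\al=1,2,\dots$, are bounded linear maps from this space to $L^2$, by Lemma \ref{block}. Their norms tend to infinity, so the uniform boundedness principle gives the required $f$. The same argument works in the H\"older space of exponent $a$, where the squared norm of $f^{(\al)}$ is $O(\al^{2a})=o(\al^{2-4/\beta})$.

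To prove (\ref{lower}), decompose $\phi(x/\al)\cos(k_0x)$ as in Section \ref{calc}. Note that $\omega_\beta(\al)$ is comparable to $\al V_\theta(\al)$, so $\al=o(\omega_\beta(\al))$. By Propositions \ref{high} and \ref{Apart}, both $X(g^\sharp)$ and $A(1)$ have variance $O(\al)$. Since the derivative of $\phi(\cdot/\al)$ is bounded in $L^1$, we have, with $z=\la+i$,
\[
h(\la)=\tfrac12ik_0\,\phi(\la/\al)\bigl(e^{ik_0z}-e^{-ik_0z}\bigr)+h_1(\la),\qquad\|h_1\|_{L^1}=O(1).
\]
Three parts of $\Omega(1)$ are negligible.
\begin{itemize}
\item The function $h_1$ contributes $O(1)$, by Lemma \ref{inside}.
\item The powers $w^m$ with $m\ge2$ contribute variance $o(\omega_\beta(\al))$. This is Proposition \ref{osc} with $\vt=\min(4\theta,\frac34)>\theta$.
\item The product $e^{ik_0z}w_z(1)$ has the bounded primitive $-i\int_0^\infty e^{ik_0(z+i\eta)}w_{z+i\eta}(1)\,d\eta$. It therefore contributes $O(1)$, after an integration by parts.
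\end{itemize}
It remains to show that $(\sd I)^2\ge c\,\omega_\beta(\al)$, where
\[
I=\int\phi(\la/\al)\,e^{-ik_0z}w_z(1)\,d\la .
\]

Let $\tau=M/\al$, where $M$ is a large constant. Use (\ref{duhamel}) with $m=1$, and (\ref{drift}) with $\vt=\theta$. The first term in (\ref{duhamel}) is $\cF_\tau$-measurable, so it is uncorrelated with the stochastic integral. Thus
\begin{equation}\label{sdI}
\sd I\ge\Bigl(\theta\int_\tau^1t^{2\theta-1}\,\E|Y_0(t)-Y_2(t)|^2dt\Bigr)^{1/2}-\frac{C\al\tau^\theta}M ,
\end{equation}
where
\[
Y_j(t)=\int\phi(\la/\al)\,e^{iz(2-k_0-2t)}w_z(t)^j\,d\la .
\]
In (\ref{sdI}) and in the estimates below, $c$ and $C$ do not depend on $M$.

\subsection{The Case $\beta>4$}

Take $k_0=2-4\tau$, and suppose $|t-2\tau|\le1/(4\al)$. The phase in $Y_0$ is then at most $1$ in modulus, so $|Y_0(t)|\ge c\al$. By (\ref{mean}), $|\E Y_2(t)|\le C\al M^{-\theta}$. For large $M$ it follows that $\E|Y_0-Y_2|^2\ge c\al^2$ on this interval. Hence
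\[
\sd I\ge\al\tau^\theta\bigl(cM^{-1/2}-CM^{-1}\bigr).
\]
For a fixed large $M$ this is a positive multiple of $\al^{1-2/\beta}$, which proves (\ref{lower}).

\subsection{The Case $\beta=4$}

Take $k_0=2$; now $\theta=\frac12$. The last term in (\ref{sdI}) is $O(\sqrt\al)$, and $\int_0^1|Y_0|^2dt=O(\al)$ by Plancherel's theorem. So it suffices to prove that
\begin{equation}\label{Y2}
\E|Y_2(t)|^2\ge c\,\al/t\qquad(\tau\le t\le1),
\end{equation}
for then the integral in (\ref{sdI}) is at least of order $\al\log\al$.

Fix $t$, put $\Lambda=\al t\ge M$, and write $\langle\Psi\rangle=\int\phi(\la/\Lambda)\Psi(\la+it)\,d\la$. By scaling, $Y_2(t)$ has the law of $t^{-1}\langle e^{-2iz}w_z(1)^2\rangle$. From (\ref{duhamel}) and (\ref{drift}), with $m=2$ and initial time $\frac14$, we get
\[
\bigl\|\langle e^{-2iz}w(1)^2\rangle\bigr\|_2\ge c\Bigl(\int_{0.6}^{0.7}\|Z(r)\|_2^2\,dr\Bigr)^{1/2}-C,
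\qquad Z(r)=\bigl\langle e^{2iz(1-2r)}\bigl(w(r)-w(r)^3\bigr)\bigr\rangle .
\]

Next apply the same formulas, rescaled to the interval $[\frac14,r]$, with $m=1$ and $m=3$. They express $Z(r)$ as the sum of an $\cF_{1/4}$-measurable term, a term that is $O(1)$ in $L^2$, and a stochastic integral over $r'\in[\frac14,r]$. By (\ref{mean}), $\E w(r')^2$ and $\E w(r')^4$ are $O(\Lambda^{-3/4})$. The expectation of the integrand of the stochastic integral is therefore
\[
\sqrt{\theta/r'}\,(r'/r)^\theta\,\bigl\langle e^{2iz(1-r-r')}\bigr\rangle+O(\Lambda^{1/4}).
\]
If $M$ is large, this has modulus at least $c\Lambda$ on the interval $|r'-(1-r)|\le1/(4\Lambda)$, and that interval lies in $[\frac14,r]$. The It\^o isometry gives $\|Z(r)\|_2\ge c\sqrt\Lambda$. Hence $\E|Y_2(t)|^2\ge c\Lambda/t^2$, which is (\ref{Y2}). This completes the proof of Theorem \ref{T2}. \qed

\begin{thebibliography}{99}

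\bibitem{BT} E. L. Basor and C. A. Tracy, Variance calculations and the Bessel kernel, J. Stat. Phys. \textbf{73} (1993), 415--421.

\bibitem{Ba} E. L. Basor, Distribution functions for random variables for ensembles of positive Hermitian matrices, Comm. Math. Phys. \textbf{188} (1997), 327--350.

\bibitem{Be} C. W. J. Beenakker, Universality in the random-matrix theory of quantum transport, Phys. Rev. Lett. \textbf{70} (1993), 1155--1158.

\bibitem{BE} E. L. Basor and T. Ehrhardt, Asymptotics of determinants of Bessel operators, Comm. Math. Phys. \textbf{234} (2003), 491--516.

\bibitem{Go} S. M. Gorbunov, Speed of convergence in the Central Limit Theorem for the determinantal point process with the Bessel kernel, arXiv:2403.16219.

\bibitem{Liu} W. Liu, Mesoscopic edge universality of orthogonal polynomial ensembles, arXiv:2501.14422.

\bibitem{Ho} D. Holcomb, The random matrix hard edge: rare events and a transition, arXiv:1610.05367.

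\bibitem{Jo} K. Johansson, On fluctuations of eigenvalues of random Hermitian matrices, Duke Math. J. \textbf{91} (1998), 151--204.

\bibitem{BG} A. I. Bufetov and S. M. Gorbunov, Asymptotics of expectations of multiplicative functionals and lower bounds on the rate of convergence in the central limit theorem for the sine-$\beta$ process, arXiv:2612.49612.

\bibitem{Zh} A. Zhang, Almost-optimal CLT for G$\beta$E via Lorentzian polynomials, arXiv:2610.24211.

\bibitem{La} G. Lambert, Mesoscopic central limit theorem for the circular $\beta$-ensembles and applications, Electron. J. Probab. \textbf{26} (2021), 1--33.

\bibitem{As} T. Assiotis, BKT transition for $\mathsf{Sine}_\beta$, arXiv:2610.13484.

\bibitem{BMP} P. Bourgade, K. Mody and M. Pain, Optimal local law and central limit theorem for $\beta$-ensembles, Comm. Math. Phys. \textbf{390} (2022), 1017--1079.

\bibitem{ABP} J. Alt, P. Bourgade and M. Pain, Local law for $\beta$-ensembles with a hard edge, as cited in arXiv:2612.46321.

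\bibitem{MS} O. A. McBryan and T. Spencer, On the decay of correlations in $SO(n)$-symmetric ferromagnets, Comm. Math. Phys. \textbf{53} (1977), 299--302.

\bibitem{RR} J. A. Ram\'\i rez and B. Rider, Diffusion at the random matrix hard edge, Comm. Math. Phys. \textbf{288} (2009), 887--906; erratum, \textbf{307} (2011).

\bibitem{VV} B. Valk\'o and B. Vir\'ag, The $\mathrm{Sine}_\beta$ operator, arXiv:1604.04381.

\bibitem{LV} Y. Li and B. Valk\'o, Operator level limit of the circular Jacobi $\beta$-ensemble, arXiv:2108.11039; Edge limits of truncated circular beta ensembles, arXiv:2310.14995.

\bibitem{CN} R. Chhaibi and J. Najnudel, On the circle, $GMC^\gamma=\varprojlim C\beta E_n$ for $\gamma=\sqrt{2/\beta}$, $(\gamma\le1)$, arXiv:1904.00578.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, Hilbert's inequality, J. London Math. Soc. (2) \textbf{8} (1974), 73--82.

\end{thebibliography}

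\end{document}
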